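\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Extended graphs of simplices]{Extended graphs of simplices and \\ the existential theory of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended graph of a Euclidean simplex is the signed graph that records which dihedral angles are acute, right or obtuse, and on which side of each facet the circumcenter lies. The problem of characterizing these graphs goes back to Fiedler in 1961. We resolve it in the negative, by showing that recognizing extended graphs is complete for the existential theory of the reals. Thus they have no characterization by short certificates unless $\NP=\ER$, and none by short obstructions unless $\NP=\coNP$. This contrasts with the dihedral angles alone, which are governed by a connectivity condition, and with nonobtuse simplices, which are governed by a linear program. The same completeness holds for the angle patterns of ideal hyperbolic simplices and for the sign patterns of inverses of Euclidean distance matrices. The proof combines a gluing formula for inverse Cayley--Menger matrices with a family of tetrahedra that encodes multiplication.
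\end{abstract}
\maketitle

\section{Introduction}

Much of the qualitative geometry of a simplex can be expressed in the language of graphs. The Gram matrix of the suitably scaled facet normals is a graph Laplacian. Its edge weights are positive, zero or negative according as the dihedral angles are acute, right or obtuse. A classical theorem of \citet{Fie57} determines all sign patterns that occur: a signed graph comes from a simplex exactly when its positive edges form a connected spanning subgraph.

The angles also constrain the position of the circumcenter. For instance, a triangle contains its circumcenter in its interior exactly when it is acute. To study this dependence in all dimensions, \citet{Fie61} added one node to the graph and joined it to the others according to the signs of the barycentric coordinates of the circumcenter. The result is the \emph{extended graph} of the simplex, and the basic problem is to determine which signed graphs are extended graphs. Fiedler found necessary conditions, such as the $2$-connectivity of the positive part and a toughness condition, and he settled several special families; see \citet[Section~3.4]{Fie11}. To our knowledge, the general problem has remained open.

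The case of nonobtuse simplices has recently become well understood. Here the barycentric coordinates of the circumcenter are the \emph{resistance curvatures} of \citet{DL22}. \citet{Dev24} showed that their possible signs are described by a linear program over the spanning tree polytope. \citet{GSY26} recognize in polynomial time the graphs that admit positive or nonnegative curvature, and \citet{ABBGHW26} disproved Fiedler's conjecture that toughness suffices. These results rely on the positivity of the edge weights, which fails once an angle is obtuse.

In this paper we show that the general problem is as hard as deciding whether an arbitrary system of polynomial equations and inequalities has a real solution. More precisely, Theorem~\ref{thm:main} states that recognizing extended graphs is $\ER$-complete. Under standard assumptions in complexity theory, this excludes any characterization whose condition has short proofs of validity or short proofs of failure (Corollary~\ref{cor:nochar}). The theorem transfers to ideal hyperbolic simplices and to inverses of Euclidean distance matrices (Corollary~\ref{cor:other}). We also exhibit an extended graph that cannot be realized with rational squared edge lengths (Example~\ref{ex:cubic}).

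Our main tool is a numerical refinement of the extended graph. If $M$ is the Cayley--Menger matrix of the simplex, with a suitable choice of signs, we consider the vector with entries
\[
x_{ij}=2M_{ij}(M^{-1})_{ij}.
\]
Its sign pattern is the extended graph, and it behaves additively when two simplices are glued along two or three nodes (Theorem~\ref{thm:gluing}). This allows us to force numerical values of $x$ by sign conditions alone. Linear inequalities among these values are then supplied by the spanning tree polytope. Nonlinear ones come from the tetrahedra whose circumcenter has two barycentric coordinates equal to $1/2$. For these, realizability is an inequality of the form $d<qr$ in one range of parameters and $d>qr$ in another (Proposition~\ref{prop:five}).

Section~\ref{sec:prelim} introduces extended graphs, the vectors $x$ and the class $\ER$. In Section~\ref{sec:vectors} we prove the gluing formula and describe three families of realizable vectors. Section~\ref{sec:gadgets} turns these into gadgets for constants and products, and Section~\ref{sec:recognition} contains the proof of the main theorem and its consequences. The Appendix gathers the facts from linear algebra that we use.

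\section{Preliminaries}\label{sec:prelim}

We first recall how the extended graph is read off from the Cayley--Menger matrix. We then pass to a formulation that treats all nodes alike, and state the result from complexity theory on which our reduction is based.

Throughout, a \emph{vector on} a finite set $V$ is a real vector $x=(x_{ij})$ indexed by the unordered pairs of distinct elements of $V$. For $S\subseteq V$ we write $x(S)$ for the sum of $x_e$ over all pairs $e\subseteq S$. A \emph{signed graph} on $V$ assigns one of the signs $+,0,-$ to every pair.

\subsection{Simplices and extended graphs}

Let $A_1,\dots,A_n$ be the vertices of a simplex in $\RR^{n-1}$, where $n\ge2$, and let $\Gamma_{ij}=\|A_i-A_j\|^2$. By \citet{Sch35}, a symmetric matrix $\Gamma$ with zero diagonal arises in this way exactly when it is negative definite on $\ones^\perp$. Let $\lambda_1,\dots,\lambda_n$ be the barycentric coordinate functions and put $\Theta_{ij}=\langle\nabla\lambda_i,\nabla\lambda_j\rangle$. Let $p$ be the vector of barycentric coordinates of the circumcenter, and let $R$ be the circumradius. Fiedler's identity \citep[Section~1.2]{Fie11} reads
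\begin{equation}\label{eq:fiedler}
\begin{pmatrix}-\Gamma/2&\ones\\ \ones^\top&0\end{pmatrix}^{-1}
=\begin{pmatrix}\Theta&p\\ p^\top&R^2\end{pmatrix}.
\end{equation}
The matrix $\Theta$ is the Laplacian with \emph{conductances} $c_{ij}=-\Theta_{ij}$. It is positive semidefinite with kernel $\RR\ones$, and every such matrix comes from a simplex. The entries of $\Gamma$ are the effective resistances of this network. As $\nabla\lambda_i$ is an inner normal of the facet opposite to $A_i$, the dihedral angle between facets $i$ and $j$ is acute, right or obtuse according as $c_{ij}$ is positive, zero or negative.

\begin{defi}
The \emph{extended graph} of the simplex is the signed graph on $\{0,1,\dots,n\}$ in which the pair $ij$ has the sign of $c_{ij}$ and the pair $0i$ has the sign of $p_i$, for $1\le i,j\le n$.
\end{defi}

\begin{ex}
The extended graph of an acute triangle is a positive $K_4$, and that of a right triangle is a positive $4$-cycle. For an obtuse triangle it is a $K_4$ with two disjoint negative edges. One of them records the obtuse angle, and the other the side that separates the circumcenter from the triangle.
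\end{ex}

\subsection{Realizable vectors}

For $\#V\ge2$, let $\HH(V)$ be the set of symmetric $V\times V$ matrices with zero diagonal and positive off-diagonal entries that have one positive and $\#V-1$ negative eigenvalues. We write $M_S$ for the principal submatrix of $M$ on $S$.

\begin{defi}
For $M\in\HH(V)$, let $x(M)$ be the vector on $V$ with entries $2M_{ij}(M^{-1})_{ij}$. A vector of this form is called \emph{realizable}.
\end{defi}

The vector $x(M)$ does not change under \emph{rescaling}, that is, under $M\mapsto DMD$ with $D$ positive and diagonal. The diagonal of $MM^{-1}=I$ shows that realizable vectors satisfy the \emph{degree equations}
\begin{equation}\label{eq:degree}
\sum_{j\ne i}x_{ij}=2\qquad\text{for all } i\in V.
\end{equation}
In particular, on a set $T$ with two or three elements there is only one realizable vector. We denote it by $\kappa^T$. Its entries equal $2$ if $\#T=2$, and $1$ if $\#T=3$.

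\begin{lemma}\label{lem:dictionary}
Let $V=\{0,1,\dots,n\}$ with $n\ge2$. The realizable vectors on $V$ are precisely the vectors
\[
x_{ij}=c_{ij}\Gamma_{ij},\qquad x_{0i}=2p_i\qquad(1\le i,j\le n)
\]
obtained from simplices with $n$ vertices. Hence a signed graph is an extended graph if and only if it is the sign pattern of a realizable vector.
\end{lemma}

\begin{proof}
List the node $0$ last. By Proposition~\ref{prop:normal}, the elements of $\HH(V)$ are, up to rescaling, the matrices
\[
M=\begin{pmatrix}\Gamma/2&\ones\\ \ones^\top&0\end{pmatrix}
\]
in which $\Gamma$ comes from a simplex. By \eqref{eq:fiedler}, we have $M^{-1}=\left(\begin{smallmatrix}-\Theta&p\\ p^\top&-R^2\end{smallmatrix}\right)$.
\end{proof}

The lemma shows that any node may play the role of $0$, a symmetry already known to Fiedler.

\subsection{The existential theory of the reals}

The class $\ER$ consists of the decision problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. It satisfies $\NP\subseteq\ER\subseteq\mathsf{PSPACE}$ \citep{Can88}, and the first inclusion is widely believed to be strict. We refer to \citet{SCM24} for a survey. Our reduction starts from the realizability of simple order types.

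\begin{thm}[\citealp{Mne88,Sho91}; see also \citealp{Mat14}]\label{thm:mnev}
The following problem is $\ER$-complete. Given a sign $\chi_{abc}\in\{\pm1\}$ for all $1\le a<b<c\le N$, decide whether there are points $(u_a,v_a)\in\RR^2$ such that, for all $a<b<c$,
\begin{equation}\label{eq:order}
\chi_{abc}\,(u_av_b-u_bv_a+u_bv_c-u_cv_b+u_cv_a-u_av_c)>0.
\end{equation}
\end{thm}

\section{Gluing and Realizability}\label{sec:vectors}

A block of zeros in the inverse of a matrix allows one to assemble that inverse from the inverses of two principal submatrices. For covariance matrices this is the standard formula for decomposable graphical models \citep{Lau96}. \citet[Lemma~4.6]{ACGR26} give its analogue for the Laplacian block $\Theta$ in \eqref{eq:fiedler}. We need a version for the whole bordered matrix. When the overlap has at most three nodes, it imposes no compatibility condition on the two pieces. In the following statement, vectors on subsets of $V$ are extended by zeros.

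\begin{thm}\label{thm:gluing}
Let $V=V_1\cup V_2$, where $T=V_1\cap V_2$ has two or three elements. Let $x$ be a vector on $V$ that vanishes on all pairs between $V_1\setminus T$ and $V_2\setminus T$. Then $x$ is realizable if and only if
\begin{equation}\label{eq:glue}
x=x^1+x^2-\kappa^T
\end{equation}
with $x^k$ realizable on $V_k$. If $x=x(M)$, one can take $x^k=x(M_{V_k})$.
\end{thm}

\begin{proof}
Put $A=V_1\setminus T$ and $B=V_2\setminus T$, and suppose that $x=x(M)$. Since $M$ has positive off-diagonal entries, $(M^{-1})_{A,B}=0$. The matrices $M_{V_1}$, $M_{V_2}$ and $M_T$ lie in the respective sets $\HH$ by Proposition~\ref{prop:faces}. Proposition~\ref{prop:inverse} therefore gives
\begin{equation}\label{eq:inverse}
M^{-1}=\big[M_{V_1}^{-1}\big]+\big[M_{V_2}^{-1}\big]-\big[M_T^{-1}\big],
\end{equation}
where the brackets denote extension by zeros. Entrywise multiplication by $2M$ yields \eqref{eq:glue}.

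Conversely, let $x^k=x(M^k)$ with $M^k\in\HH(V_k)$. By Proposition~\ref{prop:faces}, we may rescale so that $M^1$ and $M^2$ agree on $T$. Define a symmetric matrix $M$ by $M_{V_k}=M^k$ and $M_{A,B}=M_{A,T}M_T^{-1}M_{T,B}$. The Schur complement of $M_T$ in $M$ is block diagonal, and its blocks are the Schur complements of $M_T$ in $M^1$ and $M^2$. These are negative definite, because each of $M_T$, $M^1$ and $M^2$ is invertible with exactly one positive eigenvalue. Hence $M$ is invertible with exactly one positive eigenvalue. It has zero diagonal, and a row indexed by a node of $T$ is positive off the diagonal. So $M\in\HH(V)$ by Proposition~\ref{prop:normal}. Proposition~\ref{prop:inverse} gives \eqref{eq:inverse} again, and thus $x(M)=x$.
\end{proof}

We now describe the pieces that will be glued. The first family consists of the positive vectors. For a connected graph with positive conductances, the vectors $(c_e\Gamma_e)_e$ fill exactly the relative interior of the spanning tree polytope. If the graph is $2$-connected, each such vector determines the conductances up to a common factor \citep[Section~2]{Dev24}. In our notation this takes the following form.

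\begin{lemma}\label{lem:positive}
Let $\#V\ge4$, and let $y$ be a vector on $V$ with positive entries that satisfies \eqref{eq:degree}. Then $y$ is realizable if and only if
\begin{equation}\label{eq:subtour}
y(S)<\#S-1\qquad\text{for all } S\subseteq V \text{ with } 2\le\#S\le\#V-2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a node $0\in V$ and let $V'=V\setminus\{0\}$. By \eqref{eq:degree}, the number $y(S)-\#S$ does not change when $S$ is replaced by its complement. So $y(V')=\#V'-1$, and it suffices to impose \eqref{eq:subtour} for $S\subsetneq V'$. By \citet{Edm71}, the spanning tree polytope of the complete graph on $V'$ is defined by this equation, by nonnegativity, and by the weak forms of these inequalities. Its barycenter satisfies all the inequalities strictly. Hence \eqref{eq:subtour} says that the restriction of $y$ to $V'$ lies in the relative interior. By the result quoted above, this means that the restriction has the form $(c_{ij}\Gamma_{ij})$ with positive conductances. The entries $y_{0i}$ are determined by \eqref{eq:degree}, so Lemma~\ref{lem:dictionary} completes the proof.
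\end{proof}

On four nodes, the degree equations say that opposite pairs have equal values and that the three resulting values sum to $2$. We write $\langle i,j,k,l;\,a,b,c\rangle$ for the vector with $x_{ij}=x_{kl}=a$, $x_{ik}=x_{jl}=b$ and $x_{il}=x_{jk}=c$.

\begin{lemma}\label{lem:four}
If $a+b+c=2$ and $(1-a)(1-b)(1-c)>0$, then $\langle0,1,2,3;\,a,b,c\rangle$ is realizable.
\end{lemma}

\begin{proof}
Choose $\tau$ with $\tau^2=(1-a)(1-b)(1-c)$, and set $c_{23}=\tau/(1-a)$, $c_{13}=\tau/(1-b)$ and $c_{12}=\tau/(1-c)$. The pairwise products of these conductances are $1-a$, $1-b$ and $1-c$. Their sum is $1$, and it equals the determinant of a $2\times2$ principal submatrix of the Laplacian. For one of the two choices of $\tau$ this submatrix is positive definite, so the Laplacian comes from a triangle. Then $\Gamma_{23}=c_{12}+c_{13}$, and $c_{23}\Gamma_{23}=1-c_{12}c_{13}=a$. The other entries follow by symmetry and \eqref{eq:degree}.
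\end{proof}

The nonlinear piece has five nodes. The vectors on $\{0,1,2,3,4\}$ that satisfy \eqref{eq:degree} and $x_{01}=x_{02}=1$ are parameterized by $(q,r,d)\in\RR^3$ as follows:
\begin{equation}\label{eq:five}
\begin{aligned}
x_{03}&=q,& x_{12}&=r,& 2x_{13}&=1-q-r+d,& 2x_{14}&=1+q-r-d,\\
x_{04}&=-q,\qquad& x_{34}&=1+r,\qquad& 2x_{23}&=1-q-r-d,\qquad& 2x_{24}&=1+q-r+d.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:five}
Let $q>1$, $r>0$ and $r\ne1$. The vector \eqref{eq:five} is realizable if and only if
\[
(1-r)(q^2r^2-d^2)>0.
\]
\end{prop}

\begin{proof}
We first determine the tetrahedra with $p=(1/2,\,1/2,\,q/2,\,-q/2)$. After a similarity, $A_1=(1,0,0)$ and $A_2=(-1,0,0)$. The circumcenter is then $O=\frac q2(A_3-A_4)$. It is equidistant from $A_1$ and $A_2$, so after a rotation about the first axis we have $A_3-A_4=(0,2\ell,0)$ and $O=(0,q\ell,0)$ with $\ell>0$. As $O$ is equidistant from $A_3$ and $A_4$,
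\[
A_3=(a,(q+1)\ell,z),\qquad A_4=(a,(q-1)\ell,z),\qquad z\ne0.
\]
The remaining condition $\|O-A_1\|=\|O-A_3\|$ is
\begin{equation}\label{eq:sphere}
z^2=1-a^2+(q^2-1)\ell^2.
\end{equation}
Conversely, every solution of \eqref{eq:sphere} with $\ell>0$ and $z\ne0$ gives a tetrahedron with the required $p$.

The gradients of the first three barycentric coordinates are
\[
\nabla\lambda_1=\tfrac12\Big(1,0,-\frac{1+a}{z}\Big),\quad
\nabla\lambda_2=\tfrac12\Big(-1,0,-\frac{1-a}{z}\Big),\quad
\nabla\lambda_3=\tfrac12\Big(0,\frac1\ell,\frac{1-q}{z}\Big).
\]
Since $\Gamma_{12}=4$, we obtain
\begin{equation}\label{eq:r}
r=x_{12}=1-\frac{1-a^2}{z^2}=\frac{(q^2-1)\ell^2}{z^2}.
\end{equation}
By \eqref{eq:sphere}, $\Gamma_{13}=2(1-a)+2q(q+1)\ell^2$. Therefore
\[
x_{13}=\frac{(1+a)(1-q)}{4z^2}\,\Gamma_{13}=\frac{(1-q)(1-r)-(1+a)qr}{2}.
\]
The formula for $x_{23}$ is the same with $-a$ in place of $a$. Hence $d=x_{13}-x_{23}=-aqr$, and \eqref{eq:r} gives
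\[
(1-r)(q^2r^2-d^2)=(1-r)\,q^2r^2(1-a^2)=q^2r^2(1-r)^2z^2>0.
\]
This proves necessity.

For sufficiency, set $a=-d/(qr)$. By assumption $(1-a^2)/(1-r)>0$, so we can choose $z,\ell>0$ with $z^2=(1-a^2)/(1-r)$ and $\ell^2=rz^2/(q^2-1)$. Then \eqref{eq:sphere} holds, and by the computation above the tetrahedron has the parameters $(q,r,d)$.
\end{proof}

\section{Gadgets for Constants and Products}\label{sec:gadgets}

An extended graph prescribes only the signs of a realizable vector. In this section we use Theorem~\ref{thm:gluing} to express numerical constraints through such signs.

\begin{defi}
A \emph{gadget} consists of a finite set $U$, a subset $T\subseteq U$ of two or three \emph{terminals}, and a sign for each pair of $U$ that is not contained in $T$. A \emph{state} of the gadget is a realizable vector $x$ on $U$ with these signs. Its \emph{load} is the vector $(\kappa^T_e-x_e)_{e\subseteq T}$.
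\end{defi}

Let $V$ be a set with at least two elements. We \emph{attach} gadgets $U_1,\dots,U_m$ to $V$ by identifying their terminals with nodes of $V$ and keeping all their other nodes distinct. Let $W$ be the resulting union. A vector on $W$ is \emph{admissible} if it has the signs prescribed by the gadgets and vanishes on all pairs that lie neither in $V$ nor in a single $U_k$. These conditions concern exactly the pairs that are not contained in $V$.

\begin{lemma}\label{lem:attach}
The restrictions to $V$ of the admissible realizable vectors on $W$ are precisely the vectors
\[
y-\ell^1-\dots-\ell^m,
\]
where $y$ is realizable on $V$ and $\ell^k$ is the load of a state of $U_k$. For an admissible vector $x(M)$, one can take $y=x(M_V)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $W'=V\cup U_1\cup\dots\cup U_{m-1}$, so that $T=W'\cap U_m$ is the terminal set of $U_m$. By Theorem~\ref{thm:gluing}, the realizable vectors that vanish between $W'\setminus T$ and $U_m\setminus T$ are the vectors $x=x'+x''-\kappa^T$, with $x'$ realizable on $W'$ and $x''$ realizable on $U_m$. Outside the pairs of $T$, the vector $x$ agrees with $x'$ on $W'$ and with $x''$ on $U_m$. So $x$ is admissible exactly when $x'$ is admissible and $x''$ is a state. On $V$, it equals $x'$ minus the load of $x''$. The last assertion follows from the last assertion of Theorem~\ref{thm:gluing}.
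\end{proof}

When we build a signed graph or a larger gadget in this way, we only specify the signs on pairs of $V$. The other signs are those of admissible vectors.

\begin{defi}
A \emph{$\lambda$-pin} is a gadget with two terminals that has at least one state, and all of whose states have load $\lambda$. To \emph{pin} a pair $e$ of $V$ \emph{to} $\lambda$ is to attach a $\lambda$-pin at $e$ and to give $e$ the sign $0$.
\end{defi}

If no other gadget has both nodes of $e$ as terminals, pinning $e$ to $\lambda$ imposes exactly the condition $y_e=\lambda$ in Lemma~\ref{lem:attach}.

\begin{prop}\label{prop:pins}
For every $\lambda\in2^{-j}\mathbb Z$ with $j\ge0$, there is a $\lambda$-pin with $O(1+j+|\lambda|)$ nodes. It can be constructed in time polynomial in this bound.
\end{prop}

\begin{proof}
We start with integers. The gadget with $U=T$ is a $0$-pin. A path of two positive edges between the terminals is a $1$-pin, as its only state is $(1,1,1)$. Attaching a $\lambda$-pin and a $\lambda'$-pin to $V=T$ gives a $(\lambda+\lambda')$-pin. Next take $V=\{0,1,2,3\}$ with terminals $0$ and $1$. Pin the pair $23$ to $3$, make $02$ and $13$ positive, and make $03$ and $12$ negative. The degree equations force $y_{01}=y_{23}=3$, and $\langle0,1,2,3;\,3,2,-3\rangle$ is realizable by Lemma~\ref{lem:four}. So this is a $(-1)$-pin, and we obtain pins for all integers.

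We now turn a $2\nu$-pin with $\nu<-1$ into a $(1+\nu)$-pin. Let $V=\{a_1,a_2,a_3,b_1,b_2,b_3\}$ with terminals $b_1$ and $b_2$. Pin $a_1b_1$ to $2\nu$, and pin $a_2b_2$ and $a_3b_3$ to $2$. Give the pairs $a_ib_j$ with $i\ne j$ the sign $0$. Make $a_1a_2$, $a_1a_3$ and $b_1b_3$ positive, and make $a_2a_3$ and $b_2b_3$ negative. The degree equations force
\begin{equation}\label{eq:prism}
y_{a_1a_2}=y_{a_1a_3}=y_{b_1b_2}=y_{b_1b_3}=1-\nu,\qquad y_{a_2a_3}=y_{b_2b_3}=\nu-1.
\end{equation}
These values have the prescribed signs, and the load is $1+\nu$. It remains to show that this vector $y$ is realizable. Consider
\begin{gather*}
y^1=\langle a_1,b_1,a_2,a_3;\ 2\nu,\,1-\nu,\,1-\nu\rangle,\qquad
y^2=\langle a_2,b_2,a_3,b_1;\ 2,\,-\nu,\,\nu\rangle,\\
y^3=\langle a_3,b_3,b_1,b_2;\ 2,\,\nu-1,\,1-\nu\rangle.
\end{gather*}
The products in Lemma~\ref{lem:four} are $(1-2\nu)\nu^2$, $\nu^2-1$ and $\nu(\nu-2)$. All three are positive, so these vectors are realizable. By two applications of Theorem~\ref{thm:gluing}, so is
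\[
y^1+y^2+y^3-\kappa^{\{a_2,a_3,b_1\}}-\kappa^{\{a_3,b_1,b_2\}}.
\]
On the five pairs that lie in more than one piece, this vector has the entries
\begin{align*}
a_2a_3&:\ 2\nu-\nu-1=\nu-1,& b_1b_2&:\ -\nu+2-1=1-\nu,\\
a_2b_1&:\ (1-\nu)+\nu-1=0,& a_3b_2&:\ \nu+(1-\nu)-1=0,\\
a_3b_1&:\ (1-\nu)+2+(\nu-1)-2=0.
\end{align*}
The other entries are read off directly, and the vector equals $y$.

Finally let $0\le\lambda<2$ and put $\nu=\lambda/2-2<-1$. From a $\lambda$-pin we obtain a $2\nu$-pin by adding $-4$, then a $(1+\nu)$-pin, and then a $\lambda/2$-pin by adding $1$. This costs a bounded number of new nodes. We can therefore build the fractional part of a dyadic rational one binary digit at a time, and then add its integer part.
\end{proof}

Pins alone already produce extended graphs with arithmetic obstructions.

\begin{ex}\label{ex:cubic}
Let $V=\{0,1,2,3,4\}$, and pin its ten pairs to the values
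\[
y_{0i}=\tfrac12,\qquad y_{12}=y_{34}=\tfrac34,\qquad y_{13}=y_{24}=\tfrac12,\qquad y_{14}=y_{23}=\tfrac14.
\]
Consider the tetrahedron with $c_{12}=c_{34}=\rho^2$, $c_{13}=c_{24}=\rho$ and $c_{14}=c_{23}=1$, where $\rho>0$. The nonzero eigenvalues of its Laplacian are $2(\rho^2+\rho)$, $2(\rho^2+1)$ and $2(\rho+1)$, and one finds
\[
c_{12}\Gamma_{12}=\frac12\Big(\frac{\rho}{\rho+1}+\frac{\rho^2}{\rho^2+1}\Big),\qquad c_{13}\Gamma_{13}=\frac12,\qquad c_{14}\Gamma_{14}=1-c_{12}\Gamma_{12}.
\]
It realizes $y$ when $\rho^3=\rho^2+\rho+3$. So the signed graph obtained by pinning is an extended graph. In every simplex that realizes it, the face $A_1A_2A_3A_4$ realizes $y$, by Lemma~\ref{lem:attach}. By the uniqueness of positive conductances, this face has $c_{13}/c_{14}=\rho$. The cubic has no rational root, so the squared edge lengths cannot all be rational.
\end{ex}

We next define the two gadgets that compare a number with a product. Let $r_0=1/2$ for the \emph{lower gadget} and $r_0=2$ for the \emph{upper gadget}. Let $g$ be the vector \eqref{eq:five} with $(q,r,d)=(2,r_0,2r_0)$. Its entries on the pairs $03,04,14,24,34$ are
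\[
\big(2,-2,\tfrac34,\tfrac74,\tfrac32\big)\quad\text{and}\quad\big(2,-2,-\tfrac32,\tfrac52,3\big),
\]
respectively. Take $V=\{0,1,2,3,4\}$ with terminals $1,2,3$. Pin $01$ and $02$ to $1$, and give the five pairs above the signs of $g$. For a vector $s=(s_{12},s_{13},s_{23})$ on the terminals, we introduce the linear coordinates
\begin{equation}\label{eq:coords}
\xi=-s_{12}-s_{13}-s_{23},\qquad \eta=s_{12},\qquad \zeta=s_{13}-s_{23}-2\eta-r_0\xi.
\end{equation}
This change of coordinates is invertible.

\begin{prop}\label{prop:product}
Let $\|s\|_\infty\le1/8$. The lower gadget has a state with the values $g_e+s_e$ on the terminal pairs if and only if $\zeta<\xi\eta$. The upper gadget has such a state if and only if $\zeta>\xi\eta$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:attach}, such a state exists exactly when the vector \eqref{eq:five} with these three entries is realizable and has the prescribed signs. Its parameters are
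\[
q=2+\xi,\qquad r=r_0+\eta,\qquad d=2r_0+s_{13}-s_{23},
\]
so that $qr-d=\xi\eta-\zeta$. Its entries differ from those of $g$ by at most $3/8$, and hence the prescribed signs hold. Moreover $q>1$ and $d>0$, and we have $0<r<1$ for the lower gadget and $r>1$ for the upper gadget. The claim follows from Proposition~\ref{prop:five}.
\end{proof}

\section{The Recognition Problem}\label{sec:recognition}

We now assemble the gadgets into a reduction. The use of one nonlinear inequality in each direction, at very small scales, is familiar from other $\ER$-hardness proofs; see \citet{MS24}. Our encoding of linear inequalities is in the spirit of \citet{PW19}, who embed general linear programs in relaxations of combinatorial problems.

We first put Theorem~\ref{thm:mnev} into a form suited to the gadgets. A \emph{product system} has variables grouped into disjoint triples $(\xi_j,\eta_j,\zeta_j)$. Each triple is \emph{lower}, \emph{upper} or \emph{free}. The constraints are $\zeta_j<\xi_j\eta_j$ for the lower triples, $\zeta_j>\xi_j\eta_j$ for the upper triples, and a list of strict homogeneous linear inequalities. Each of these has at most six terms, with coefficients $\pm1$.

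\begin{lemma}\label{lem:system}
From signs $\chi$ as in Theorem~\ref{thm:mnev}, one can construct in polynomial time a product system with the following properties. If it has a solution, then \eqref{eq:order} is solvable. If \eqref{eq:order} is solvable, then the system has solutions arbitrarily close to the origin.
\end{lemma}

\begin{proof}
For each $a$, take a free triple whose first two variables are $u_a$ and $v_a$. Its third variable is not used. For each ordered pair $a\ne b$, take a lower triple $(\xi_{ab},\eta_{ab},\zeta_{ab})$ and an upper triple $(\xi'_{ab},\eta'_{ab},\zeta'_{ab})$, and impose
\[
0<\xi_{ab}<u_a<\xi'_{ab},\qquad 0<\eta_{ab}<v_b<\eta'_{ab}.
\]
These constraints imply $\zeta_{ab}<u_av_b<\zeta'_{ab}$. In each inequality \eqref{eq:order}, replace every term $+u_av_b$ by $+\zeta_{ab}$ and every term $-u_av_b$ by $-\zeta'_{ab}$, and add the result to the system. It implies the original inequality.

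Conversely, \eqref{eq:order} is invariant under translations, so a solution can be moved into the positive quadrant. Choosing the other variables close enough to $u_a$, $v_b$ and $u_av_b$ then solves the system. For $t>0$, the map $(\xi,\eta,\zeta)\mapsto(t\xi,t\eta,t^2\zeta)$, applied to all triples, preserves solutions. We let $t$ tend to $0$.
\end{proof}

Fix such a system. We construct from it a signed graph $G$ in four steps.

\smallskip
\emph{Step 1: variables.} For each triple $j$, take a \emph{near triangle} with nodes labeled $1,2,3$, a \emph{far triangle}, and three disjoint paths of length $L$ that match the nodes of the two triangles. The number $L\ge2$ is chosen in Step 2. Let $F$ be the disjoint union of these subdivided prisms. A \emph{perturbation} is a vector $w$ that is supported on the edges of $F$ and sums to zero at each node.

Along each path $\pi$, starting at the near triangle, a perturbation takes the values $P_\pi,-P_\pi,P_\pi,\dots$ for some number $P_\pi$. On each triangle edge it equals $(\pm P_\pi\pm P_{\pi'}\pm P_{\pi''})/2$, where $\pi,\pi',\pi''$ are the three paths of the prism. The numbers $P_\pi$ are arbitrary and determine $w$.

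Let $s^j$ be the restriction of $-w$ to the $j$th near triangle. Define $(\xi_j,\eta_j,\zeta_j)$ from $s^j$ by \eqref{eq:coords}, with $r_0=2$ for upper triples and $r_0=1/2$ otherwise. This is a linear bijection between perturbations and assignments of the variables. After multiplication by $4$, the linear inequalities of the system become
\begin{equation}\label{eq:linear}
\sum_\pi a_{i\pi}P_\pi>0\qquad(i=1,\dots,t).
\end{equation}
The coefficients $a_{i\pi}$ are integers, are bounded by an absolute constant, and do not depend on $L$.

\smallskip
\emph{Step 2: linear inequalities.} Put $K=\sum_{i,\pi}|a_{i\pi}|$ and $L=4K+2$. Number the edges of each path from its near end. List the pairs $(i,\pi)$, repeating each of them $|a_{i\pi}|$ times. For the $h$th item $(i,\pi)$ of the list, select the edge of $\pi$ with number $4h-1$ or $4h$, whichever carries the value $-\sgn(a_{i\pi})P_\pi$. The selected edges are disjoint, and no other edge of $F$ joins two of their endpoints.

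Let $k$ be the least power of two with $k\ge\max(4,2K)$. Let $S_i$ consist of the endpoints of the edges selected for $i$, together with enough new isolated nodes to make $\#S_i=k$. The sets $S_i$ are disjoint, and every perturbation satisfies
\begin{equation}\label{eq:cluster}
w(S_i)=-\sum_\pi a_{i\pi}P_\pi.
\end{equation}

\smallskip
\emph{Step 3: the base vector.} Partition the nodes into the sets $S_i$ and singletons. Add isolated nodes as further singletons, until the number of parts is $m+1$ with $m\ge4$ a power of two. Let $V$ be the resulting node set, and define
\[
b_e=\begin{cases}2/k&\text{if $e$ lies in some $S_i$,}\\[2pt] 2/(m\,\#X\,\#Y)&\text{if $e$ joins two different parts $X$ and $Y$.}\end{cases}
\]
Put $\varepsilon=1/(mk^2)$. Then $\varepsilon\le1/64$, and $b_e\ge2\varepsilon$ for all $e$.

\begin{lemma}\label{lem:base}
The vector $b$ satisfies \eqref{eq:degree}. If $2\le\#S\le\#V-2$, then $b(S)\le\#S-1$, with equality exactly when $S$ or its complement is one of the sets $S_i$.
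\end{lemma}

\begin{proof}
Arrange the parts in a uniformly random cyclic order, and order each part uniformly at random. This gives a Hamiltonian cycle on $V$ that contains $e$ with probability $b_e$. Hence \eqref{eq:degree} holds and $b(S)\le\#S-1$. Equality holds exactly when $S$ is an arc of every such cycle, which is true for the sets $S_i$ and their complements.

Conversely, let $S$ be an arc of every such cycle, and suppose that it splits some $S_i$. After passing to the complement if necessary, there are distinct $u,u'\in S_i\cap S$ and a node $v\in S_i\setminus S$. Some cycle visits $u,v,u'$ consecutively. This forces $V\setminus S=\{v\}$, a contradiction. So $S$ is a union of parts. If $S$ and its complement both contained two parts, some cycle would alternate between them. Hence one of the two is a single part, and it is not a singleton.
\end{proof}

\emph{Step 4: the signed graph.} We obtain $G$ by attaching gadgets to $V$ as follows.
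\begin{enumerate}
\item[(a)] Each pair $e$ of $V$ that is not an edge of $F$ is pinned to $b_e$.
\item[(b)] To the near triangle of each lower or upper triple, we attach a lower or upper gadget, respectively, matching the labels $1,2,3$. At each of the three pairs $e$ we also attach a $(b_e+g_e-1)$-pin, where $g$ is the vector belonging to that gadget. These pairs get the sign $0$.
\item[(c)] At every other edge $e$ of $F$ we attach a $(b_e-\varepsilon)$-pin, and $e$ gets the sign $+$.
\end{enumerate}
All loads of these pins are bounded, and they are dyadic rationals with denominators at most $mk^2$. By Proposition~\ref{prop:pins}, the graph $G$ can be constructed in polynomial time.

\smallskip
We are ready to prove the main result.

\begin{thm}\label{thm:main}
Deciding whether a signed graph is the extended graph of a simplex is $\ER$-complete.
\end{thm}

\begin{proof}
For membership in $\ER$, take as unknowns the coordinates of $n$ points in $\RR^{n-1}$ and the entries of the right-hand side of \eqref{eq:fiedler}. Require the product of this matrix with the Cayley--Menger matrix of the points to be the identity, which forces the points to be affinely independent. Then add the prescribed sign conditions.

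For hardness, let $G$ be constructed from $\chi$ as above. Let $y$ be a vector on $V$ and write $y=b+w$. Suppose that the gadget in (b) is in a state with terminal values $g_e+s_e$. Then the vector in Lemma~\ref{lem:attach} has on these pairs the entries
\[
y_e-(1-g_e-s_e)-(b_e+g_e-1)=w_e+s_e.
\]
In (a) the entry is $w_e$, and in (c) it is $w_e+\varepsilon$. By Lemmas~\ref{lem:dictionary} and~\ref{lem:attach}, $G$ is therefore an extended graph if and only if there is a realizable vector $y=b+w$ on $V$ such that
\begin{enumerate}
\item[(A)] $w$ vanishes outside the edges of $F$;
\item[(B)] each gadget in (b) has a state with terminal values $g_e-w_e$;
\item[(C)] $w_e>-\varepsilon$ for all edges $e$ in (c).
\end{enumerate}

Suppose that such a $y$ exists. Both $y$ and $b$ satisfy \eqref{eq:degree}, so (A) shows that $w$ is a perturbation. Condition (C) on two consecutive edges of a path gives $|P_\pi|<\varepsilon$. Hence $\|w\|_\infty<3\varepsilon/2$. It follows that $y$ is positive and that $\|s^j\|_\infty\le1/8$ for all $j$. By (B) and Proposition~\ref{prop:product}, the assignment corresponding to $w$ satisfies the conditions on all lower and upper triples. By Lemma~\ref{lem:positive}, we have $y(S_i)<k-1=b(S_i)$. In view of \eqref{eq:cluster}, this is the $i$th inequality in \eqref{eq:linear}. So the product system has a solution, and \eqref{eq:order} is solvable by Lemma~\ref{lem:system}.

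Conversely, suppose that \eqref{eq:order} is solvable. By Lemma~\ref{lem:system}, the product system has solutions whose perturbations $w$ are arbitrarily small. For small $w$, the vector $y=b+w$ is positive and satisfies \eqref{eq:degree}, (A) and (C). It satisfies (B) by Proposition~\ref{prop:product}. By \eqref{eq:linear} and \eqref{eq:cluster}, the inequality \eqref{eq:subtour} holds for each $S_i$, and hence also for its complement. For each of the finitely many other sets $S$, it holds for $b$ by Lemma~\ref{lem:base}, and therefore for $y$ when $w$ is small enough. By Lemma~\ref{lem:positive}, $y$ is realizable. So $G$ is an extended graph, and Theorem~\ref{thm:mnev} completes the proof.
\end{proof}

The known descriptions of the angle patterns of simplices and of the curvature signs of nonobtuse simplices can be checked efficiently. The theorem rules out a description of this kind for extended graphs, even a one-sided one.

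\begin{cor}\label{cor:nochar}
If every extended graph has a polynomial-size certificate of this fact that can be verified in polynomial time, then $\NP=\ER$. If every signed graph that is not an extended graph has such a certificate of failure, then $\NP=\coNP$.
\end{cor}

\begin{proof}
The first hypothesis gives $\ER\subseteq\NP$. The second gives $\NP\subseteq\ER\subseteq\coNP$.
\end{proof}

The set $\HH(V)$ has two further geometric interpretations, to which the theorem carries over.

\begin{cor}\label{cor:other}
Given a signed graph on a set $V$, each of the following problems is $\ER$-complete.
\begin{enumerate}
\item[(i)] Is there an ideal hyperbolic simplex, with facets indexed by $V$, whose dihedral angles are acute, right or obtuse according to the signs $+$, $0$, $-$?
\item[(ii)] Is there an invertible matrix of squared Euclidean distances whose inverse has these signs off the diagonal?
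\end{enumerate}
\end{cor}

\begin{proof}
We show that, for $\#V\ge4$, both conditions describe the off-diagonal sign patterns of $M^{-1}$ for $M\in\HH(V)$. These are the extended graphs by Lemma~\ref{lem:dictionary}.

An ideal simplex is given by a basis of future-pointing null vectors in Minkowski space. The Gram matrices of such bases are the matrices $-M$ with $M\in\HH(V)$. The dual basis consists of inner facet normals and has Gram matrix $-M^{-1}$. So the angle between facets $i$ and $j$ is acute, right or obtuse according to the sign of $(M^{-1})_{ij}$. This proves (i).

An invertible squared distance matrix has distinct rows, so its off-diagonal entries are positive. It is negative semidefinite on $\ones^\perp$ and has trace zero, and hence it lies in $\HH(V)$. Conversely, let $M\in\HH(V)$. Put $u=M\ones$, and rescale $M$ by $D=\operatorname{diag}(u)^{-1}$ to $M'=DMD$. Then $M'u=\ones$ and $u^\top M'u>0$. So $M'$ is negative definite on the $M'$-orthogonal complement of $u$, which is $\ones^\perp$. Thus $M'$ is a squared distance matrix, and its inverse has the same signs as $M^{-1}$.
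\end{proof}

If all negative edges of a signed graph meet in one node, we may take that node to be $0$. The simplex is then nonobtuse, and the linear program of \citet{Dev24} applies. The graphs in our reduction are far from this case. They contain many disjoint negative edges and many pairs of sign $0$, and the zeros are essential for Theorem~\ref{thm:gluing}. Our method therefore says nothing about simplices in general position.

\begin{question}
Can one decide in polynomial time whether a signed graph with no pair of sign $0$ is an extended graph?
\end{question}

It would also be interesting to know whether the problem is tractable when the number of negative edges is fixed.

\appendix
\section{Properties of the Bordered Distance Matrix}

The following facts are standard. We include short proofs, since the matrices involved are indefinite.

\begin{prop}\label{prop:normal}
Let $M$ be a symmetric $V\times V$ matrix with zero diagonal, and suppose that $M_{0i}>0$ for some $0\in V$ and all $i\ne0$. Rescale $M$ to the form $\left(\begin{smallmatrix}\Gamma/2&\ones\\ \ones^\top&0\end{smallmatrix}\right)$, with the node $0$ listed last. Then $M$ is invertible with exactly one positive eigenvalue if and only if $\Gamma$ is the squared distance matrix of a simplex. In this case $M\in\HH(V)$.
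\end{prop}

\begin{proof}
The coordinate vector $e_0$ is isotropic for the rescaled form and is not in its kernel. Hence the form is the orthogonal sum of a plane of signature $(1,1)$ and the form induced on $e_0^\perp/\RR e_0$. The latter is the restriction of $\Gamma/2$ to $\ones^\perp$. The equivalence now follows from Schoenberg's criterion. The vertices of a simplex are distinct, so the off-diagonal entries of $\Gamma$ are positive.
\end{proof}

\begin{prop}\label{prop:faces}
Let $M\in\HH(V)$ and $S\subseteq V$ with $\#S\ge2$. Then $M_S\in\HH(S)$. If $\#S\le3$, any two elements of $\HH(S)$ differ by a rescaling.
\end{prop}

\begin{proof}
Choose the node $0$ in $S$ and apply Proposition~\ref{prop:normal}. The matrix $M_S$ corresponds to a face of the simplex. For $S=\{i,j,k\}$, the factors $D_{ii}=(M_{jk}/(M_{ij}M_{ik}))^{1/2}$ rescale all off-diagonal entries to $1$. The case $\#S=2$ is clear.
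\end{proof}

\begin{prop}\label{prop:inverse}
Let $M$ be a symmetric matrix indexed by a disjoint union $A\cup T\cup B$. Suppose that $M$, $M_T$, $M_{A\cup T}$ and $M_{B\cup T}$ are invertible. Then $(M^{-1})_{A,B}=0$ if and only if $M_{A,B}=M_{A,T}M_T^{-1}M_{T,B}$. In this case
\[
M^{-1}=\big[M_{A\cup T}^{-1}\big]+\big[M_{B\cup T}^{-1}\big]-\big[M_T^{-1}\big].
\]
\end{prop}

\begin{proof}
For $X\in\{A,B,A\cup B\}$, let $Z_X=M_X-M_{X,T}M_T^{-1}M_{T,X}$. Let $E_X$ be the matrix with rows indexed by $X$ that has the identity in the columns $X$, the block $-M_{X,T}M_T^{-1}$ in the columns $T$, and zeros elsewhere. Block inversion gives
\[
\big[M_{X\cup T}^{-1}\big]=\big[M_T^{-1}\big]+E_X^\top Z_X^{-1}E_X.
\]
In particular, the principal submatrix of $M^{-1}$ on $A\cup B$ is $Z_{A\cup B}^{-1}$. It is block diagonal exactly when $Z_{A\cup B}$ is, which proves the equivalence. In that case the last term for $X=A\cup B$ is the sum of the last terms for $X=A$ and $X=B$, and the formula follows.
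\end{proof}

\end{document}
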